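\documentclass[a4paper, 11pt]{amsart}

\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[linktocpage]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{conv}{Convention}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\CHaus}{\mathsf{CHaus}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Sz}{\mathsf{Sz}}
\newcommand{\partialto}{\rightharpoonup}

\DeclareMathOperator{\Conl}{Conl}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{A short construction of the Conley index without index pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Morita's construction of the Conley index by means of
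compactifiable subsets. It rests on the fact that one comparison map commutes
with the dynamics. The coherence of the canonical isomorphisms and the existence
of index neighbourhoods both follow from this fact by two general lemmas on
equivariant maps. A single argument covers discrete and continuous time.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The Conley index~\cite{Con78} is an invariant of the isolated invariant subsets
of a dynamical system. Its definition involves an auxiliary choice, so its
construction has two halves: the choice can be made, and it does not matter.
We give a short and self-contained proof of both halves, in the general form
established by Morita~\cite{Mor23}. This introduction speaks of discrete time.
From Section~\ref{sect:szymczak} on, time may be discrete or continuous.

Classically, the auxiliary choice is an \emph{index pair}, a pair of compact sets
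$L \subset N$ such that the dynamics descends to $N/L$. Index pairs were
constructed by Conley~\cite{Con78}, Salamon~\cite{Sal85},
Robbin--Salamon~\cite{RS88}, Mrozek~\cite{Mro90} and Benci~\cite{Ben91}, among
others. Two index pairs are compared by an explicit map, found in
Salamon~\cite[Lem.~4.7]{Sal85} and Robbin--Salamon~\cite[Thm.~6.3]{RS88}
(see also Weilandt~\cite[\S 3]{Wei18}). Szymczak~\cite{Szy95} introduced a
category in which this map is invertible, and Franks--Richeson~\cite{FR00}
related that category to shift equivalence.

Morita rebuilt the theory in terms of the single set $N \smallsetminus L$.
Let $f$ be a continuous partial self-map of a locally compact Hausdorff
space~$X$. For $E \subset X$, put $E_t = \bigcap_{i=0}^t f^{-i}(E)$, and let
$f_E$ be the self-map of $E^+ = E \sqcup \{\ast\}$ which equals $f$ on $E_1$
and $\ast$ elsewhere. His basic notions are as follows.
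\begin{itemize}
\item A locally closed subset $E$ is \emph{compactifiable} if $f_E$ is continuous
on the one-point compactification $E^+$. An \emph{index neighbourhood} is a
compactifiable isolating neighbourhood.
\item A triple $(a,b,c)$ is \emph{admissible} for two subsets $E$ and $E'$ if
$E_{a+b} \subset f^{-a}(E')$ and $E'_{b+c} \subset f^{-b}(E)$. If there is such a
triple, one writes $E \sim E'$.
\item An admissible triple gives a \emph{comparison map} $E^+ \to E'^+$, which
equals $f^{a+b+c}$ on $E_{a+b} \cap f^{-a}(E'_{b+c})$ and $\ast$ elsewhere.
\end{itemize}
The main result of \cite{Mor23} consists of three statements.
\begin{enumerate}[(A)]
\item If $E \sim E'$ are compactifiable, the comparison maps are equivariant and
continuous. They all define the same isomorphism in the Szymczak category of based
compact Hausdorff spaces, and these isomorphisms are compatible with composition
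(Theorem~\ref{thm:functor}).
\item Any two isolating neighbourhoods $E$ and $E'$ of an isolated invariant
subset $S$ satisfy $E \sim E'$ (Theorem~\ref{thm:equivalent}).
\item Every neighbourhood of $S$ contains an index neighbourhood
(Theorem~\ref{thm:existence}).
\end{enumerate}
Together they define the Conley index of $S$ up to a canonical isomorphism.

In \cite{Mor23}, the proof of (A) starts from a composition law for three subsets,
obtained by computing domains. The proof of (C) takes two further computations,
one for properness and one for openness. The theory is then developed a second
time for semiflows, and both developments rely on an appendix on proper maps.

Our approach is to check only that the comparison map is equivariant, which
involves two subsets and takes a few lines (Theorem~\ref{thm:transfer}). The
computations just mentioned are then replaced by two observations about arbitrary
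equivariant maps.
\begin{itemize}
\item \emph{A morphism in the Szymczak category is determined by what it does to
the points that survive for a long time} (Lemma~\ref{lem:local}). On such points,
a comparison map is an iterate of $f$, and so is a composite of comparison maps.
Hence the independence of the triple and the compatibility with composition are
automatic.
\item \emph{The domain of a continuous equivariant partial map from a proper
system to an openly defined system is compactifiable}, provided that it is locally
closed (Lemma~\ref{lem:domain}). The system induced on a compact isolating
neighbourhood $K$ is proper, and the one induced on its interior $U$ is openly
defined. Hence the domain of a comparison map from $K$ to $U$ is an index
neighbourhood.
\end{itemize}
Thus the existence half of the construction becomes a corollary of the comparison
half. We also get a characterization of the canonical isomorphism: it is
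represented by \emph{every} continuous equivariant based map that agrees with an
iterate of $f$ on some $E_k$.

The statements (A)--(C), the definitions, and the device of splitting continuity
into properness and openness are Morita's. The index neighbourhood that we obtain
is also his, and for flows it is essentially Benci's (Remark~\ref{rmk:benci}). The
proof of (B) is the standard compactness argument. Our contribution is the
reduction to equivariance through Lemmas~\ref{lem:local} and~\ref{lem:domain}.
We know of no earlier use of these two lemmas for this purpose.

\begin{rmk}
S\'anchez-Gabites~\cite{San11} avoids index pairs in a different way, for the
shape version of the index.
\end{rmk}

\subsection*{Outline of the paper}
Section~\ref{sect:szymczak} recalls the Szymczak category and proves the first
observation. Section~\ref{sect:transfer} compares subsets at the level of sets.
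Section~\ref{sect:compactifiable} adds the topology, and proves (A) and the second
observation. Section~\ref{sect:isolated} proves (B) and (C).
Appendix~\ref{append:strict} recovers Morita's composition law, which our
construction does not need, as one more consequence of equivariance.

\begin{conv}
The symbol $\T$ stands for either $\N$ or $\R_{\geqslant 0}$. All times belong to
$\T$, and intervals are taken in $\T$. Spaces are Hausdorff. To include the
compactly generated setting of \cite{Mor23}, we call a partial map
\emph{continuous} if it is continuous on each compact subset of its domain. It is
then continuous in the ordinary sense on each locally compact subset of its domain,
and we use ordinary continuity only on such subsets. Numbered references to
\cite{Mor23} follow the arXiv version.
\end{conv}

\section{Morphisms in the Szymczak category}\label{sect:szymczak}

For a set $Y$, put $Y^+ = Y \sqcup \{\ast\}$. We identify a partial map
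$\varphi \colon Y \partialto Z$ with the based map $Y^+ \to Z^+$ that sends every
point outside $\Dom \varphi$ to $\ast$.

\begin{defn}
\leavevmode
\begin{enumerate}
\item A \emph{partial semiflow} on $Y$ is a partial map
$G \colon \T \times Y \partialto Y$ whose time-$t$ maps $g^t = G(t,{-})$ satisfy
$g^0 = \id$ and $g^s g^t = g^{s+t}$.
\item Let $G$ and $H$ be partial semiflows on $Y$ and $Z$. A partial map
$\varphi \colon Y \partialto Z$ is \emph{equivariant}, written
$\varphi \colon G \to H$, if $\varphi g^t = h^t \varphi$ for all $t$.
\item The \emph{Szymczak category} $\Sz(\Set_\ast)$ has partial semiflows as
objects. Its morphisms from $G$ to $H$ are the classes $[\varphi, n]$ of pairs
with $\varphi \colon G \to H$ equivariant and $n \in \T$, where
\[
[\varphi, n] = [\psi, m] \iff \varphi g^{m+k} = \psi g^{n+k} \text{ for some } k.
\]
Composition is $[\varphi', n'] [\varphi, n] = [\varphi' \varphi, n + n']$.
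\item The category $\Sz(\CHaus_\ast)$ is defined by the same rules, except that
$Y^+$ carries a compact Hausdorff topology, and the maps
$G \colon \T \times Y^+ \to Y^+$ and $\varphi \colon Y^+ \to Z^+$ are continuous.
\end{enumerate}
\end{defn}

The set $\Dom g^t$ decreases as $t$ increases. For $\T = \N$, a partial semiflow
is the sequence of iterates of a partial self-map, and we obtain the category of
\cite{Szy95}. For $\T = \R_{\geqslant 0}$, we obtain its analogue in
\cite[\S 6]{Mor23}.

\begin{lem}\label{lem:local}
If two equivariant maps $\varphi, \psi \colon G \to H$ agree on $\Dom g^k$, then
$\varphi g^k = \psi g^k$.
\end{lem}

\begin{proof}
On $\Dom g^k$, we have $\varphi g^k = h^k \varphi = h^k \psi = \psi g^k$.
Elsewhere both sides are $\ast$.
\end{proof}

\section{Transfers between subsets}\label{sect:transfer}

In this section, $F$ is a partial semiflow on a set $X$, and $E$, $E'$, $E''$ are
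arbitrary subsets of $X$.

\begin{defn}
Put $E_t = \bigcap_{s \in [0,t]} f^{-s}(E)$. The \emph{induced partial semiflow}
$F_E$ on $E$ is given by $\Dom f_E^t = E_t$ and $f_E^t x = f^t x$ for $x \in E_t$.
\end{defn}

This is a partial semiflow because $E_{s+t} = E_t \cap f^{-t}(E_s)$.

\begin{defn}
A \emph{transfer of lag $n$} from $E$ to $E'$ is an equivariant map
$\varphi \colon F_E \to F_{E'}$ which, for some $k$, is defined and equal to $f^n$
on all of $E_k$. It \emph{represents} the morphism $[\varphi, n]$.
\end{defn}

For example, $f_E^t$ is a transfer of lag $t$ from $E$ to itself.

\begin{prop}\label{prop:unique}
\leavevmode
\begin{enumerate}
\item A composite of transfers of lags $n$ and $n'$ is a transfer of lag $n + n'$.
\item All transfers from $E$ to $E'$ represent the same morphism.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $\varphi \colon F_E \to F_{E'}$ equal $f^n$ on $E_k$, and let
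$\varphi' \colon F_{E'} \to F_{E''}$ equal $f^{n'}$ on $E'_{k'}$. For
$x \in E_{k+k'}$, we have $f_{E'}^{k'} \varphi x = \varphi f_E^{k'} x \neq \ast$.
Thus $\varphi x \in E'_{k'}$, and $\varphi' \varphi x = f^{n+n'} x$.

(2) Let $\varphi$ and $\psi$ have lags $n$ and $m$. By (1), both $\varphi f_E^m$
and $\psi f_E^n$ equal $f^{n+m}$ on some $E_k$. Lemma~\ref{lem:local} gives
$\varphi f_E^{m+k} = \psi f_E^{n+k}$.
\end{proof}

It remains to produce transfers.

\begin{defn}[{\cite[Defns.~3.5 and 3.8]{Mor23}}]
A triple $(a,b,c) \in \T^3$ is \emph{$(E,E')$-admissible} if
\[
E_{a+b} \subset f^{-a}(E') \qquad \text{and} \qquad E'_{b+c} \subset f^{-b}(E).
\]
We write $E \sim E'$ if such a triple exists. The associated \emph{comparison map}
$E^+ \to E'^+$ is
\[
f_{E'E}^{(a,b,c)}(x) =
\begin{cases}
f_{E'}^{b+c}(f^a x) & \text{(if $x \in E_{a+b}$)}, \\
\ast & \text{(otherwise)}.
\end{cases}
\]
As a partial map, it is the restriction of $f^{a+b+c}$ to
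$E_{a+b} \cap f^{-a}(E'_{b+c})$.
\end{defn}

\begin{thm}\label{thm:transfer}
The comparison map $\varphi = f_{E'E}^{(a,b,c)}$ is a transfer of lag $a+b+c$.
\end{thm}

\begin{proof}
Apply the first admissibility condition to $f^s x$ and the second to $f^{a+s} x$,
for all $s \in [0,t]$. This gives
\begin{align}
x \in E_{a+b+t} &\implies f^a x \in E'_t, \label{eq:forward} \\
x \in E_{a+b} \text{ and } f^a x \in E'_{b+c+t} &\implies x \in E_{a+b+t}.
\label{eq:backward}
\end{align}
If $x \in E_{a+b+t}$, then \eqref{eq:forward} yields
\[
\varphi f_E^t x = f_{E'}^{b+c}(f^{a+t} x) = f_{E'}^{b+c+t}(f^a x)
= f_{E'}^t \varphi x.
\]
If $x \notin E_{a+b+t}$, then $\varphi f_E^t x = \ast$ by definition, and
$f_{E'}^t \varphi x = \ast$ by \eqref{eq:backward}. So $\varphi$ is equivariant.
By \eqref{eq:forward} with $t = b+c$, it is defined on all of $E_{a+2b+c}$.
\end{proof}

\begin{rmk}\label{rmk:equivalence}
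If $E_k \subset f^{-n}(E')$ and $m \geqslant k, n$, then
$E_{2m} \subset f^{-m}(E')$, because $f^{m-n}(E_{2m}) \subset E_k$. Together with
Theorem~\ref{thm:transfer}, this shows that three conditions are equivalent:
$E \sim E'$; the triple $(m,m,m)$ is admissible for all large $m$; there are
transfers from $E$ to $E'$ and from $E'$ to $E$. By
Proposition~\ref{prop:unique}~(1), $\sim$ is therefore an equivalence relation.
\end{rmk}

\section{Compactifiable subsets}\label{sect:compactifiable}

From now on, $F$ is a continuous partial semiflow on a locally compact Hausdorff
space $X$. For a locally compact space $Y$, we give $Y^+$ the topology of the
one-point compactification.

\begin{defn}
\leavevmode
\begin{enumerate}
\item A continuous partial map is \emph{proper} if the preimage of every compact
set is compact, and \emph{openly defined} if its domain is open.
\item A continuous partial semiflow $G$ on $Y$ is \emph{finite-time proper} if its
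restriction to $[0,r] \times Y$ is proper for every $r$.
\item A subset $E$ of $X$ is \emph{$F$-compactifiable}, or just
\emph{compactifiable}, if it is locally closed and $F_E$ is finite-time proper and
openly defined.
\end{enumerate}
\end{defn}

If $E$ is compactifiable, each $f_E^t$ is proper and openly defined. For
$\T = \N$, it is enough to require this of $f_E^1$, since both properties pass to
composites. The terminology is explained by the following criterion
(cf.\ \cite[\S 4]{Mor23}).

\begin{lem}\label{lem:criterion}
Let $\theta \colon P \partialto Z$ be a continuous partial map from a compact space
to a locally compact space. Its extension $P \to Z^+$ by $\ast$ is continuous if
and only if $\theta$ is proper and openly defined.
\end{lem}

\begin{proof}
The extension is continuous if and only if $\theta^{-1}(V)$ is open in $P$ for every
open $V \subset Z$, and $\theta^{-1}(C)$ is closed in $P$ for every compact
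$C \subset Z$. The first condition amounts to $\Dom \theta$ being open, and the
second to $\theta$ being proper.
\end{proof}

Taking $P = [0,r] \times E^+$ for all $r$, we see that a locally closed subset $E$
is compactifiable exactly when $F_E \colon \T \times E^+ \to E^+$ is continuous.
In that case we write $\Conl_F(E)$ for $F_E$, regarded as an object of
$\Sz(\CHaus_\ast)$.

\begin{thm}\label{thm:functor}
Let $E \sim E'$ be compactifiable subsets of $X$.
\begin{enumerate}
\item Every comparison map $f_{E'E}^{(a,b,c)} \colon E^+ \to E'^+$ is a continuous
transfer.
\item All continuous transfers $E^+ \to E'^+$ represent the same morphism
\[
f_{E'E} \colon \Conl_F(E) \to \Conl_F(E').
\]
We have $f_{EE} = \id$, and $f_{E''E'} f_{E'E} = f_{E''E}$ for every compactifiable
$E'' \sim E'$. In particular, $f_{E'E}$ is an isomorphism with inverse $f_{EE'}$.
\end{enumerate}
\end{thm}

\begin{proof}
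(1) By Theorem~\ref{thm:transfer} and Lemma~\ref{lem:criterion} with $P = E^+$, it
suffices to show that $\varphi = f_{E'E}^{(a,b,c)}$ is openly defined and proper.

The set $E_{a+b}$ is open in $E$, the map $f^a$ sends it continuously into $E'$,
and $E'_{b+c}$ is open in $E'$. Hence $\Dom \varphi$ is open in $E$.

Let $C \subset E'$ be compact. Then $L = (f_{E'}^{b+c})^{-1}(C)$ is a compact
subset of $E'_{b+c}$, so $f^b(L)$ is a compact subset of $E$, and
$M = (f_E^{a+b})^{-1}(f^b(L))$ is compact. Now
\[
\varphi^{-1}(C) = E_{a+b} \cap f^{-a}(L) = M \cap f^{-a}(L)
\]
is closed in $M$, hence compact.

(2) Identities and composites of continuous transfers are continuous transfers, and
the morphism represented is unique, by Proposition~\ref{prop:unique}.
\end{proof}

The next lemma is our source of compactifiable subsets.

\begin{lem}\label{lem:domain}
Let $G$ and $H$ be continuous partial semiflows on locally compact spaces $Y$ and
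$Z$, with $G$ finite-time proper and $H$ openly defined. Let
$\varphi \colon G \to H$ be a continuous equivariant partial map whose domain $D$
is locally closed. Then $D$ is $G$-compactifiable.
\end{lem}

\begin{proof}
Comparing the domains of $\varphi g^t$ and $h^t \varphi$, we get
\[
g^t x \in D \iff x \in D \text{ and } (t, \varphi x) \in \Dom H.
\]
The right-hand condition persists when $t$ decreases. So $g^t x \in D$ implies
$g^s x \in D$ for all $s \leqslant t$, and therefore
\[
G^{-1}(D) = \Dom G_D = (\id \times \varphi)^{-1}(\Dom H).
\]
By the first equality, $G_D^{-1}(C) = G^{-1}(C)$ for every $C \subset D$, so $G_D$
is finite-time proper. By the second, $\Dom G_D$ is open in $\T \times D$.
\end{proof}

To apply it, we need the familiar semicontinuity of exit times
(cf.\ \cite[Lem.~9.1]{Mor23}). As $\Dom F$ need not be open, we advance in short
steps.

\begin{lem}\label{lem:exit}
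Let $A$ be a closed (resp.\ open) subset of $X$ such that
$[0,\varepsilon] \times A \subset \Dom F$ for some $\varepsilon > 0$. Then
$\Dom F_A$ is closed (resp.\ open) in $\T \times X$. In particular:
\begin{enumerate}
\item If $A$ is compact, each $A_t$ is compact and $F_A$ is finite-time proper.
\item If $A$ is open, each $A_t$ is open and $F_A$ is openly defined.
\end{enumerate}
\end{lem}

\begin{proof}
Put $W(r) = \Dom F_A \cap ([0,r] \times X)$. It suffices to show, for
$r = \varepsilon, 2\varepsilon, \dots$, that $W(r)$ is closed (resp.\ open) in
$[0,r] \times A$, and hence in $[0,r] \times X$. The set
\[
W(\varepsilon) = \{ (t,x) \in [0,\varepsilon] \times A \mid
F(\min(s,t), x) \in A \text{ for all } s \in [0,\varepsilon] \}
\]
is closed as an intersection of closed sets (resp.\ open by the tube lemma). For
$(t,x) \in [0, r+\varepsilon] \times A$ and $u = \min(t, \varepsilon)$, we have
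\[
(t,x) \in W(r+\varepsilon) \iff
(u,x) \in W(\varepsilon) \text{ and } (t-u, F(u,x)) \in W(r).
\]
Both pairs on the right depend continuously on $(t,x)$, so the claim follows by
induction. For (1), note that each $W(r)$ is then compact, and that a continuous
map on a compact set is proper.
\end{proof}

\section{The Conley index of an isolated invariant subset}\label{sect:isolated}

\begin{defn}\label{defn:isolating}
A subset $S$ of $X$ is \emph{invariant} if $S \subset \Dom f^t$ and $f^t(S) = S$
for all $t$. A neighbourhood $E$ of such an $S$ is \emph{isolating} if its closure
$K$ satisfies the following conditions:
\begin{itemize}
\item $K$ is compact, and $[0,\varepsilon] \times K \subset \Dom F$ for some
$\varepsilon > 0$.
\item $S$ equals $I(K) = \bigcap_{a,b \in \T} f^a(K_{a+b})$.
\end{itemize}
We call $S$ \emph{isolated} if it has an isolating neighbourhood. An \emph{index
neighbourhood} of $S$ is a compactifiable isolating neighbourhood.
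\end{defn}

For $\T = \N$, the condition involving $\varepsilon$ says that $K \subset \Dom f^1$.
The sets $f^a(K_{a+b})$ decrease in $a$ and in $b$, and they are compact by
Lemma~\ref{lem:exit}~(1). In particular, an isolated invariant subset is compact.
Also, $I$ preserves inclusions, and $I(S) = S$ for invariant $S$. So a
neighbourhood of $S$ that lies in an isolating one is itself isolating.

\begin{rmk}
For $K$ satisfying the first condition, $I(K)$ is the largest invariant subset of
$K$, so Definition~\ref{defn:isolating} has its usual meaning. Indeed, $I(K)$
contains every invariant subset of $K$. Moreover, $f^t$ is continuous on $K_t$, so
it commutes with the intersection of the decreasing family of compact sets
$f^a(K_{a+b+t}) \subset K_t$. This gives $f^t(I(K)) = I(K)$. The corresponding
assertion for arbitrary subsets, \cite[Lem.~5.4]{Mor23}, is false
(cf.\ \cite{Mor24}) and is not used here.
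\end{rmk}

\begin{thm}\label{thm:equivalent}
Any two isolating neighbourhoods $E$ and $E'$ of an isolated invariant subset $S$
satisfy $E \sim E'$.
\end{thm}

\begin{proof}
Let $K$ be the closure of $E$. The compact sets $f^m(K_{2m})$ decrease to $S$, so
they lie in the interior of $E'$ for all large $m$. For these $m$, we have
$E_{2m} \subset f^{-m}(E')$. By symmetry, $(m,m,m)$ is admissible for all large $m$.
\end{proof}

\begin{thm}\label{thm:existence}
Every neighbourhood of an isolated invariant subset $S$ contains an index
neighbourhood of $S$.
\end{thm}

\begin{proof}
Since $S$ is compact and $X$ is locally compact, the given neighbourhood contains a
compact isolating neighbourhood $K$. Let $U$ be its interior. By
Theorem~\ref{thm:equivalent}, there is a $(K,U)$-admissible triple $(a,b,c)$. The
comparison map $F_K \to F_U$ is equivariant by Theorem~\ref{thm:transfer}, and it
is a continuous partial map because it is a restriction of $f^{a+b+c}$. Its domain
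is
\[
D = K_{a+b} \cap f^{-a}(U_{b+c}).
\]
By Lemma~\ref{lem:exit}, $F_K$ is finite-time proper, $F_U$ is openly defined, and
$D$ is an open subset of the compact set $K_{a+b}$, hence locally closed in $X$.
As $(F_K)_D = F_D$, Lemma~\ref{lem:domain} shows that $D$ is compactifiable.
Finally, $U_{a+b+c}$ is open and $S \subset U_{a+b+c} \subset D \subset K$, so $D$
is an isolating neighbourhood.
\end{proof}

\begin{defn}
The \emph{Conley index} of an isolated invariant subset $S$ is $\Conl_F(E)$, for
any index neighbourhood $E$ of $S$.
\end{defn}

Such an $E$ exists by Theorem~\ref{thm:existence}. By Theorems~\ref{thm:equivalent}
and~\ref{thm:functor}, any two choices are joined by a distinguished isomorphism in
$\Sz(\CHaus_\ast)$, and these isomorphisms are closed under composition. This
completes the construction.

\begin{rmk}\label{rmk:benci}
The set $D$ is the one used in \cite[Thms.~5.10 and 10.11]{Mor23}. The two pullback
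squares computed there correspond to the two equalities in the proof of
Lemma~\ref{lem:domain}. For a flow and the triple $(m,m,0)$, the set $f^m(D)$
consists of the points whose orbits stay in $K$ from time $-m$ to time $m$ and
avoid $\partial K$ from time $0$ to time $m$. This is the difference set of Benci's
index pair $(G^m(K), \Gamma^m(K))$; see \cite{Ben91} or \cite[\S 2]{Raz00}.
\end{rmk}

\appendix

\section{The strict composition law}\label{append:strict}

Morita also shows that comparison maps compose exactly, before one passes to the
Szymczak category \cite[Thms.~3.9 and 7.10]{Mor23}. We have not needed this
refinement, but it follows quickly from Theorem~\ref{thm:transfer}. Here $F$ is any
partial semiflow on a set.

\begin{prop}
Let $(a,b,c)$ be $(E,E')$-admissible, and let $(a',b',c')$ be
$(E',E'')$-admissible. Then their sum $(a'',b'',c'')$ is $(E,E'')$-admissible, and
\[
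f_{E''E'}^{(a',b',c')} \circ f_{E'E}^{(a,b,c)} = f_{E''E}^{(a'',b'',c'')}.
\]
\end{prop}

\begin{proof}
As in \eqref{eq:forward}, we have
\begin{align*}
E_{a''+b''} &\subset f^{-a}(E'_{a'+b'}) \subset f^{-a''}(E''), \\
E''_{b''+c''} &\subset f^{-b'}(E'_{b+c}) \subset f^{-b''}(E),
\end{align*}
so the sum is admissible. Write $\varphi' \varphi$ for the composite. If
$x \notin E_{a''+b''}$, then $\varphi x \notin E'_{a'+b'}$ by \eqref{eq:backward},
so $\varphi' \varphi x = \ast$. If $x \in E_{a''+b''}$, then $y = f^a x$ lies in
$E'_{a'+b'}$, and the equivariance of $\varphi'$ gives
\[
\varphi' \varphi x = \varphi' f_{E'}^{b+c} y = f_{E''}^{b+c} \varphi' y
= f_{E''}^{b''+c''}(f^{a''} x). \qedhere
\]
\end{proof}

Every triple is $(E,E)$-admissible, and $f_{EE}^{(a,b,c)} = f_E^{a+b+c}$ by
definition. So the comparison maps form a functor on the category whose objects are
subsets and whose morphisms are admissible triples. On compactifiable subsets, its
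values are continuous by Theorem~\ref{thm:functor}~(1). This is the functor
$\widetilde{\Conl}$ of \cite{Mor23}.

\end{document}
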